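\documentclass[12pt,a4paper]{article}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}[section]
  \newtheorem{prop}[theorem]{Proposition}
  \newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
  \newtheorem{definition}[theorem]{Definition}
  \newtheorem{remark}[theorem]{Remark}
  \newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ch}{\mathsf{ch}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\mathrm{id}}

\title{Minimal semi-algebraic Whitney stratifications
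of complements of hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the complement of any complex hyperplane arrangement
has a semi-algebraic Whitney stratification into cells, with exactly
$b_q$ strata of codimension $q$. The closures of the strata form a
basis of Borel-Moore homology, which can be prescribed arbitrarily
when the dimension is at least two. For real arrangements of any
dimension we define such strata, one for each chamber, by explicit
equations. This answers a question of Yoshinaga.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Every semi-algebraic set can be cut into cells, but the general
methods produce many more cells than the topology requires.
Some spaces can be cut without any waste. The Schubert cells of a
complex Grassmannian give a compact example. Here is a non-compact one.

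\begin{example}
\label{ex:line}
Let $a_1<\dots<a_n$ be real numbers. Then
$\C\setminus\{a_1,\dots,a_n\}$ is the disjoint union of the open cell
$\C\setminus[a_1,\infty)$ and the $n$ intervals
$(a_1,a_2),\dots,(a_n,\infty)$.
\end{example}

Recall that a manifold or a map is called \emph{Nash} if it is
semi-algebraic and real analytic. We call a finite partition of an
open semi-algebraic set $M\subset\R^m$ a \emph{minimal stratification} if
\begin{itemize}
\item[(i)] each piece is a Nash submanifold, Nash diffeomorphic to a
Euclidean space,
\item[(ii)] the pieces satisfy Whitney's conditions, and the closure in
$M$ of each piece is a union of pieces, and
\item[(iii)] for every $q$, exactly $b_q(M)$ pieces have codimension $q$.
\end{itemize}
The closures of the pieces then form a basis of the Borel-Moore homology
$H^{BM}_*(M,\Z)$, and no partition satisfying (i) and (ii) has fewer
pieces (Theorem \ref{thm:basis}).

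This paper constructs minimal stratifications for the complement
$\M(\A)\subset\C^\ell$ of an affine hyperplane arrangement $\A$.

Ito and Yoshinaga \cite{IY} showed that if $\A$ is defined over $\R$,
then $\M(\A)$ has a partition into contractible semi-algebraic
manifolds, indexed by the chambers, whose closures form a basis of
Borel-Moore homology. As they point out, their partition need not
satisfy (ii). Yoshinaga \cite{Y3} obtained a true stratification for
real arrangements with $\ell=2$, and left open the problem of finding
an explicit one for $\ell\geq3$ \cite[\S4]{Y3}. Our first result solves
this problem.

\begin{theorem}
\label{thm:A}
Let $\A$ be a real arrangement in $\R^\ell$. Then $\M(\A)$ has a minimal
stratification $\{S(C)\}$, indexed by the chambers $C$, with
$S(C)\cap\R^\ell=C$. The strata are defined explicitly, by solving the
equation \eqref{eq:main} successively along a generic flag.
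\end{theorem}

Both \cite{IY} and \cite{Y3} depend on the real structure. Our second
result removes this hypothesis.

\begin{theorem}
\label{thm:B}
Let $\A$ be any affine hyperplane arrangement in $\C^\ell$.
\begin{itemize}
\item[$(1)$] $\M(\A)$ has a minimal stratification.
\item[$(2)$] If $\ell\geq2$, it can be chosen so that the closures of the
strata are Poincar\'e dual to any prescribed bases of the groups
$H^q(\M(\A),\Z)$.
\end{itemize}
Assertion $(1)$ holds more generally for $c$-arrangements of real affine
subspaces, $c\geq2$.
\end{theorem}

These results are dual to the fact that $\M(\A)$ has the homotopy type
of a CW complex with $b_q$ cells of dimension $q$. That fact is due to
Dimca and Papadima \cite{DP} and Randell \cite{Ra}, and to Adiprasito
\cite{Ad} for $2$-arrangements. For real arrangements the complex is
described in \cite{Y1, SS}. In particular, Yoshinaga \cite{Y1} showed by
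a gradient flow that $\M(\A)$ retracts to a generic hyperplane section
once the chambers missing that hyperplane are removed. A piecewise
linear retraction for $\ell=2$ is given in \cite{SY}. The main step
towards Theorem \ref{thm:A} is an algebraic formula for such a
retraction in every dimension. It rests on convexity, as does
Varchenko's count of critical points in chambers \cite{Va}. It is also
known that the stable manifolds of suitable gradient flows form Whitney
stratifications \cite{La, Ni, Ki}, but these are in general not
semi-algebraic. For Theorem \ref{thm:B} we construct a perfect Morse
function and replace its flow by semi-algebraic data.

Two limitations should be noted. The proof of Theorem \ref{thm:B} uses
approximation and does not give a closed formula for the strata. Also,
the closures of the pieces in \cite{IY, Y3} are smooth, and we make no
such claim for ours.

\section{Preliminary}
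\label{sec:prel}

\subsection{Real arrangements and flags}

Let $\A=\{H_1,\dots,H_n\}$ be an affine arrangement in $\R^\ell$, and let
$\ch(\A)$ be its set of chambers. When treating real arrangements we
assume that $\A$ is essential. The general case follows by taking the
product with some $\C^k$.

We identify $\R^\ell$ with an affine hyperplane $\{\alpha_0=1\}$ in
$V=\R^{\ell+1}$, and choose linear forms $\alpha_1,\dots,\alpha_n$ on $V$
defining $H_1,\dots,H_n$. The forms $\alpha_0,\dots,\alpha_n$ span $V^*$.
Fix linear subspaces
$$
V^0\subset V^1\subset\dots\subset V^\ell=V,\qquad \dim V^q=q+1,
$$
which are \emph{generic} in the following sense: for $q\geq1$ and
$I\subset\{0,\dots,n\}$, the space $V^q\cap\bigcap_{i\in I}\ker\alpha_i$
is either zero or not contained in $V^{q-1}$. Almost every flag is
generic. Put $\F^q=V^q\cap\R^\ell$, $\F^{-1}=\emptyset$, and
$$
\ch^q_\F(\A)=\{C\in\ch(\A)\mid C\cap\F^q\neq\emptyset,\
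C\cap\F^{q-1}=\emptyset\}.
$$
We write $\M^q=\M(\A)\cap\F^q_\C$. It is the quotient by $\C^*$ of
$$
\widehat\M^q=\{z\in V^q_\C\mid \alpha_i(z)\neq0\mbox{ for }0\leq i\leq n\},
$$
through the map $z\mapsto[z]=z/\alpha_0(z)$. The set
$$
Z^q=\bigsqcup_{C\in\ch^q_\F(\A)}C\cap\F^q
$$
is a closed submanifold of $\M^q$ of real codimension $q$, and
$Z^0=\M^0$ is a point. We use two known facts
(see \cite[Proposition 2.3.2]{Y1} and \cite[\S2]{IY}).

\begin{prop}
\label{prop:known}
We have $|\ch^q_\F(\A)|=b_q(\M(\A))$, and the restriction map
$H^q(\M(\A),\Z)\to H^q(\M^q,\Z)$ is an isomorphism.
\end{prop}

For $v\in V$ put $I(v)=\{i\mid\alpha_i(v)=0\}\subset\{0,\dots,n\}$.

\begin{lemma}
\label{lem:flag}
Let $q\geq1$.
\begin{itemize}
\item[$(1)$] If $0\neq v\in V^{q-1}$ and $x\in V^q$, then there is
$u\in V^{q-1}$ with $\alpha_i(u)=\alpha_i(x)$ for all $i\in I(v)$.
\item[$(2)$] If a chamber $\widehat C$ of the forms
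$\alpha_0,\dots,\alpha_n$ in $V^q$ misses $V^{q-1}$, then its closure
meets $V^{q-1}$ only in $0$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The space $X=V^q\cap\bigcap_{i\in I(v)}\ker\alpha_i$ contains $v$.
By genericity, $X+V^{q-1}=V^q$.

(2) Suppose $0\neq v\in V^{q-1}$ is in the closure. Apply (1) to a point
$x\in\widehat C$. Then $u+tv\in\widehat C\cap V^{q-1}$ for large $t$,
a contradiction.
\end{proof}

\subsection{Whitney's conditions}

A finite partition of a manifold into submanifolds is a
\emph{Whitney partition} if any two distinct pieces $S,T$ have the
following property. Let $z_\nu\in S$ and $z'_\nu\in T$ converge to
$z\in T$. Suppose that, in a chart, the tangent spaces $T_{z_\nu}S$
converge to $\tau$ and the lines through $z_\nu$ and $z'_\nu$ converge to
$\Lambda$. Then (a) $T_zT\subset\tau$ and (b) $\Lambda\subset\tau$.

This notion is preserved by $C^1$ diffeomorphisms and by inverse images
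under submersions. If the pieces of a Whitney partition are smooth and
connected, then the closure of each piece is a union of pieces
\cite[Chapter II, (5.6)--(5.7)]{GWPL}. So in the presence of (i),
condition (ii) reduces to (a) and (b). We will verify these by the
next lemma.

\begin{lemma}
\label{lem:whitney}
Let $Z\subset M$ be a closed submanifold of codimension $q\geq1$ with
finitely many components. Let $\rho:M\setminus Z\to N$ be a submersion,
and $\Sigma$ a Whitney partition of $N$. Suppose that near each point of
$Z$ there are coordinates $(x,v)\in\R^k\times\R^q$, with $Z=\{v=0\}$,
such that
$$
\widetilde\rho(x,\varepsilon,\theta)=\rho(x,\varepsilon\theta),\qquad
\varepsilon>0,\ \theta\in S^{q-1},
$$
extends to a $C^1$ map on $\varepsilon\geq0$ with
$\widetilde\rho(x,0,\theta)=\sigma(\theta)$, where $\sigma:S^{q-1}\to N$
is transverse to all pieces of $\Sigma$. Then the sets $\rho^{-1}(S)$,
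$S\in\Sigma$, and the components of $Z$ form a Whitney partition of $M$.
\end{lemma}

\begin{proof}
Only the conditions along $Z$ need proof. Let
$z_\nu=(x_\nu,\varepsilon_\nu\theta_\nu)\in\rho^{-1}(S)$ and $z'_\nu\in Z$
converge to a point of $Z$, with limits $\tau$ and $\Lambda$ as above.
Passing to a subsequence, we may assume $\theta_\nu\to\theta$ and
$T_{\rho(z_\nu)}S\to E$. By condition (a) for $\Sigma$, the space $E$
contains the tangent space of the piece through $\sigma(\theta)$. Hence
$$
E+d\sigma(T_\theta S^{q-1})=T_{\sigma(\theta)}N .
$$
Linear maps converging to a surjective one eventually have uniformly
bounded right inverses. So for any $(\xi,e)\in\R^k\times\R$ there is,
for large $\nu$, a bounded sequence $\eta_\nu\in T_{\theta_\nu}S^{q-1}$
such that $d\widetilde\rho(\xi,e,\eta_\nu)$ is tangent to $S$ at
$\rho(z_\nu)$. The vector $(\xi,e\theta_\nu+\varepsilon_\nu\eta_\nu)$ is
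then tangent to $\rho^{-1}(S)$ at $z_\nu$, and it converges to
$(\xi,e\theta)$. Thus $\tau\supset\R^k\times\R\theta$, which gives (a).
Since $z_\nu-z'_\nu\in\R^k\times\R\theta_\nu$, it also gives (b).
\end{proof}

\section{Minimal stratification: real arrangements}
\label{sec:real}

This section proves Theorem \ref{thm:A}. We construct a retraction
$\M^q\setminus Z^q\to\M^{q-1}$, compute its limit along $Z^q$, and then
iterate. In \S\ref{subsec:ret} and \S\ref{subsec:limit} we fix $q\geq1$,
a linear form $h$ on $V^q$ with kernel $V^{q-1}$, and weights
$\lambda=(\lambda_0,\dots,\lambda_n)\in\R_{>0}^{n+1}$.

\subsection{An explicit retraction}
\label{subsec:ret}

For $\zeta,\xi\in\C^*$ with $\xi/\zeta\notin\R_{<0}$, put
$$
K(\zeta,\xi)=\frac{1}{|\zeta||\xi|+\Real(\zeta\bar\xi)}>0 .
$$
This is a symmetric Nash function, and
$K(c\zeta,c\xi)=|c|^{-2}K(\zeta,\xi)$ for $c\in\C^*$. We consider pairs
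$(z,y)\in\widehat\M^q\times\widehat\M^{q-1}$ such that
$\alpha_i(y)/\alpha_i(z)\notin\R_{<0}$ for all $i$, and the following
equation in the dual space of $V^{q-1}_\C$:
\begin{equation}
\label{eq:main}
E(z,y):=\sum_{i=0}^n\lambda_i\,K\bigl(\alpha_i(z),\alpha_i(y)\bigr)\,
\alpha_i(z-y)\cdot\alpha_i|_{V^{q-1}}=0 .
\end{equation}
Its solution set is invariant under $(z,y)\mapsto(cz,cy)$, $c\in\C^*$.
The equation does not change when some $\alpha_i$ is replaced by
$-\alpha_i$.

For real $a,b,s$ with $s\neq0$ or $ab>0$, put
$$
\psi_s(a,b)=(a-b)\,K(a+\ii s,\,b+\ii s)=-\psi_s(b,a).
$$

\begin{lemma}
\label{lem:psi}
Fix $(a,s)\neq(0,0)$, and let $J$ be the interval of those $b$ for which
$\psi_s(a,b)$ is defined. The function $G(b)=-\int_a^b\psi_s(a,t)\,dt$
satisfies $G\geq0$ and $G''>0$ on $J$, and it tends to $+\infty$ at both
ends of $J$.
\end{lemma}

\begin{proof}
If $s=0$, then $\psi_0(a,b)=\frac12(\frac1b-\frac1a)$, so
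$G(b)=\frac12(\frac ba-1-\log\frac ba)$ and the claim is clear.

If $s\neq0$, then $J=\R$. Let $\phi\in(-\pi,\pi)$ be the argument of
$(b+\ii s)/(a+\ii s)$. The identity
$\tan(\phi/2)=\sin\phi/(1+\cos\phi)$ gives
$\psi_s(a,b)=s^{-1}\tan(\phi/2)$. Since
$\partial\phi/\partial b=-s/(b^2+s^2)$, we get $G''>0$. The other
assertions follow from $G(a)=G'(a)=0$.
\end{proof}

\begin{prop}
\label{prop:ret}
Let $z\in\widehat\M^q$. The equation \eqref{eq:main} has no solution if
$[z]\in Z^q$, and exactly one solution $y$ otherwise. The map
$$
\M^q\setminus Z^q\longrightarrow\M^{q-1}\times\C,\qquad
[z]\longmapsto\Bigl([y],\ \frac{h(z)}{\alpha_0(y)}\Bigr)
$$
is a Nash diffeomorphism. Its first component $\rho_q([z])=[y]$ is the
identity on $\M^{q-1}$, and it sends each real point to a real point of
the same chamber.
\end{prop}

\begin{proof}
Let $\Omega$ be the set of solutions $(z,y)$. We show that the maps
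$p_1(z,y)=z$ and $p_2(z,y)=(y,h(z))$ are Nash diffeomorphisms from
$\Omega$ onto $\{z\in\widehat\M^q\mid[z]\notin Z^q\}$ and
$\widehat\M^{q-1}\times\C$ respectively. Dividing by $\C^*$ then gives
the stated diffeomorphism. Write $K_i=K(\alpha_i(z),\alpha_i(y))$.

If $h(z)=0$, we may evaluate $E(z,y)$ on $\overline{z-y}$. We obtain
$\sum\lambda_iK_i|\alpha_i(z-y)|^2$, so \eqref{eq:main} holds if and only
if $y=z$.

If $h(z)\neq0$, we rescale so that $h(z)=1$. Then $\Imag(z-y)$ lies in
$V^{q-1}$. Evaluating $\Imag E(z,y)$ on this vector shows that a solution
has $\Imag z=\Imag y$. Write $z=x+\ii v$ and $y=u+\ii v$, where $h(x)=1$
and $u,v\in V^{q-1}$. The equation becomes
\begin{equation}
\label{eq:real}
\sum_{i=0}^n\lambda_i\,
\psi_{\alpha_i(v)}\bigl(\alpha_i(x),\alpha_i(u)\bigr)\cdot
\alpha_i|_{V^{q-1}}=0 .
\end{equation}

Suppose first that $z$ is given. Let $G_i$ be the function of Lemma
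\ref{lem:psi} for $(a,s)=(\alpha_i(x),\alpha_i(v))$. Then \eqref{eq:real}
says that $u$ is a critical point of $\sum\lambda_iG_i(\alpha_i(u))$ on
the open convex set
$$
P=\{u\in V^{q-1}\mid\alpha_i(u)\alpha_i(x)>0\mbox{ for }i\in I(v)\}.
$$
The $\alpha_i$ span the dual of $V^{q-1}$, so this non-negative function
is proper and has positive definite Hessian. Hence there is exactly one
solution if $P\neq\emptyset$, and none otherwise. If $v\neq0$, then
$P\neq\emptyset$ by Lemma \ref{lem:flag} (1). If $v=0$, then $P$ is the
intersection of $V^{q-1}$ with the chamber containing $x$. It is empty
exactly when $[z]\in Z^q$. So $p_1$ is a bijection onto the stated set.
The case $v=0$ also proves the assertion about real points.

Suppose next that $y$ is given. Since $\psi_s$ is antisymmetric,
\eqref{eq:real} says that $x$ is a critical point of a function of the
same kind on
$$
P'=\{x\in V^q\mid h(x)=1,\ \alpha_i(x)\alpha_i(u)>0\mbox{ for }i\in I(v)\}.
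$$
If $h(e)=1$, then $e+tu\in P'$ for large $t$. So there is always exactly
one solution, and $p_2$ is a bijection.

By the implicit function theorem, it remains to check that two partial
derivatives of $E$ are injective at each point of $\Omega$: the one in
$y$, and the one in $z$ along $V^{q-1}_\C$. If $h(z)=0$, then $y=z$, and
they are $\xi\mapsto\mp\sum\lambda_iK_i\alpha_i(\xi)\alpha_i$, which are
injective. If $h(z)=1$, then the numbers $\alpha_i(z-y)$ are real, so the
variation of the $K_i$ affects only the real part of $E$. The imaginary
part of the derivative in the direction $\xi$ is therefore
$\mp\sum\lambda_iK_i\alpha_i(\Imag\xi)\alpha_i$, and a vector in the
kernel must be real. On real vectors the derivative is, up to sign, the
Hessian of one of the two convex functions above. Hence the kernel is
zero.
\end{proof}

\subsection{The limit along a chamber}
\label{subsec:limit}

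Let $C\in\ch^q_\F(\A)$. Of the two opposite open cones over $C\cap\F^q$
in $V^q$, let $\widehat C$ be the one on which $h>0$. In this subsection
we change signs so that all $\alpha_i$ are positive on $\widehat C$.
We have coordinates $[x+\ii v]$ on $\M^q$ near $C\cap\F^q$, where
$x\in\widehat C$, $h(x)=1$ and $v\in V^{q-1}$. In them $Z^q=\{v=0\}$.
Let $S^{q-1}$ be the unit sphere of $V^{q-1}$ for some Euclidean norm.

\begin{prop}
\label{prop:limit}
For $0\neq\theta\in V^{q-1}$, there is exactly one $u=u_C(\theta)\in V^{q-1}$
such that
\begin{equation}
\label{eq:limit}
\sum_{i=0}^n\frac{\lambda_i}{|\alpha_i(u+\ii\theta)|+\alpha_i(u)}\cdot
\alpha_i|_{V^{q-1}}=0
\end{equation}
and all the denominators are positive. Put
$\sigma_C(\theta)=[u_C(\theta)+\ii\theta]\in\M^{q-1}$.
\begin{itemize}
\item[$(1)$] The map
$(x,\varepsilon,\theta)\mapsto\rho_q([x+\ii\varepsilon\theta])$,
$\varepsilon>0$, extends analytically to $\varepsilon=0$, with value
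$\sigma_C(\theta)$ there.
\item[$(2)$] The map $\R_{>0}^{n+1}\times S^{q-1}\to\M^{q-1}$,
$(\lambda,\theta)\mapsto\sigma_C(\theta)$, is a submersion.
\end{itemize}
\end{prop}

\begin{proof}
Let $g_s(b)$ be a primitive of $-1/(\sqrt{b^2+s^2}+b)$. It is defined on
$\R$ if $s\neq0$. For $s=0$ we take $g_0(b)=-\frac12\log b$ on $b>0$.
In all cases $g_s''>0$, and $g_s'(b)\geq-1/(2b)$ for $b>0$. If $s\neq0$
and $b<0$, then $g_s'(b)\leq2b/s^2$, so that $g_s(b)\geq g_s(0)+b^2/s^2$.

The solutions of \eqref{eq:limit} are the critical points of
$$
\Phi(u)=\sum_i\lambda_i\,g_{\alpha_i(\theta)}(\alpha_i(u))
\quad\mbox{on}\quad
P=\{u\in V^{q-1}\mid\alpha_i(u)>0\mbox{ for }i\in I(\theta)\}.
$$
The set $P$ is non-empty by Lemma \ref{lem:flag} (1). The Hessian of
$\Phi$ is positive definite, and $\Phi\to+\infty$ at the boundary of $P$.
By Lemma \ref{lem:flag} (2), there is $\kappa>0$ such that
$\min_i\alpha_i(u)\leq-\kappa|u|$ on $V^{q-1}$. For $u\in P$ this minimum
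is attained at an index outside $I(\theta)$. So as $|u|\to\infty$ in $P$,
one term of $\Phi$ grows at least quadratically, while the others are
bounded below by $-O(\log|u|)$. Hence $\Phi$ is proper and has exactly one
critical point.

(1) In \eqref{eq:real}, replace $(u,v)$ by
$(\varepsilon u,\varepsilon\theta)$ and multiply by $\varepsilon$. For
$a,\varepsilon>0$ we have
$$
\varepsilon\,\psi_{\varepsilon s}(a,\varepsilon b)=
\frac{a-\varepsilon b}
{\sqrt{a^2+\varepsilon^2s^2}\,\sqrt{b^2+s^2}+ab+\varepsilon s^2}.
$$
Where $\sqrt{b^2+s^2}+b>0$, the right hand side is analytic at
$\varepsilon=0$. Its value there is $1/(\sqrt{b^2+s^2}+b)$, which does not
depend on $a$. Thus the rescaled equation is an analytic deformation of
\eqref{eq:limit}. Since the Hessian of $\Phi$ is non-degenerate, it has
an analytic solution $u(x,\varepsilon,\theta)$ near $\varepsilon=0$ with
$u(x,0,\theta)=u_C(\theta)$. By the uniqueness in Proposition
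\ref{prop:ret}, for small $\varepsilon>0$ we have
$\rho_q([x+\ii\varepsilon\theta])=[u(x,\varepsilon,\theta)+\ii\theta]$.

(2) Differentiate \eqref{eq:limit} with respect to $\lambda_i$. We find
that the Hessian of $\Phi$ maps $\partial u_C/\partial\lambda_i$ to a
positive multiple of $\alpha_i|_{V^{q-1}}$. So the vectors
$\partial u_C/\partial\lambda_i$ span $V^{q-1}$, and
$(\lambda,\theta)\mapsto u_C(\theta)+\ii\theta$ is a submersion from
$\R_{>0}^{n+1}\times(V^{q-1}\setminus0)$ to $\widehat\M^{q-1}$. Finally
$u_C(t\theta)=t\,u_C(\theta)$ for $t>0$, so $\sigma_C$ is constant along
rays. It therefore remains a submersion on the unit sphere.
\end{proof}

\subsection{The strata}

Choose weights $\lambda^{(q)}\in\R_{>0}^{n+1}$ for $q=1,\dots,\ell$, and
define $\rho_q$ using $\lambda^{(q)}$.

\begin{definition}
Given $z\in\M(\A)$, put $z_\ell=z$, and put $z_{q-1}=\rho_q(z_q)$ as long
as $z_q\notin Z^q$. Since $Z^0=\M^0$, the process stops at a point
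$z_q\in Z^q$. For $C\in\ch^q_\F(\A)$, let $S(C)$ be the set of those $z$
for which it stops at $z_q\in C\cap\F^q$. That is,
$$
S(C)=(\rho_{q+1}\circ\dots\circ\rho_\ell)^{-1}(C\cap\F^q).
$$
\end{definition}

For $\ell=1$, with $\F^0$ to the left of all the points, this is Example
\ref{ex:line}. The following is the precise form of Theorem \ref{thm:A}.

\begin{theorem}
\label{thm:real}
For all weights, $\M(\A)=\bigsqcup_{C\in\ch(\A)}S(C)$ and
$S(C)\cap\R^\ell=C$. Moreover, the following hold.
\begin{itemize}
\item[$(1)$] If $C\in\ch^q_\F(\A)$, then $S(C)$ is a Nash submanifold,
Nash diffeomorphic to $\R^{2\ell-q}$. It meets $\M^q$ transversally in
$C\cap\F^q$, and it misses $\M^{q-1}$.
\item[$(2)$] If $(\lambda^{(1)},\dots,\lambda^{(\ell)})$ lies outside a
certain proper algebraic subset, then $\{S(C)\}$ is a minimal
stratification.
\end{itemize}
\end{theorem}

\begin{proof}
The sets $S(C)$ form a partition by definition. The retractions keep real
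points in their chambers, so $C\subset S(C)$ for every $C$. Hence
$S(C)\cap\R^\ell=C$.

(1) By Proposition \ref{prop:ret}, the domain of
$\rho_{q+1}\circ\dots\circ\rho_\ell$ is an open set Nash diffeomorphic to
$\M^q\times\C^{\ell-q}$. Under this identification the map is the first
projection, and $\M^q$ is $\M^q\times\{0\}$. So $S(C)$ is identified with
$(C\cap\F^q)\times\C^{\ell-q}$. It remains to note that a non-empty open
polyhedron $\{\beta_1>0,\dots,\beta_k>0\}\subset\R^q$ is Nash
diffeomorphic to $\R^q$, by the gradient of
$|x|^2/2-\sum\log\beta_j(x)$.

(2) Let $\Sigma^q$ be the partition of $\M^q$ defined by the same process.
It depends only on $\lambda^{(1)},\dots,\lambda^{(q)}$, and consists of
the components of $Z^q$ and the inverse images under $\rho_q$ of the
pieces of $\Sigma^{q-1}$. Call the weights \emph{good} if, for all
$q\geq1$ and $C\in\ch^q_\F(\A)$, the map $\sigma_C:S^{q-1}\to\M^{q-1}$ is
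transverse to the pieces of $\Sigma^{q-1}$. By Proposition
\ref{prop:limit} (2) and the parametric transversality theorem, the
condition at level $q$ holds for almost all $\lambda^{(q)}$, whatever the
earlier weights are. So the weights which are not good form a
semi-algebraic set of measure zero. Such a set lies in a proper algebraic
subset.

For good weights, Lemma \ref{lem:whitney} and Proposition
\ref{prop:limit} (1) show by induction on $q$ that $\Sigma^q$ is a Whitney
partition. Thus $\Sigma^\ell=\{S(C)\}$ satisfies (i) and (ii). Condition
(iii) is Proposition \ref{prop:known}.
\end{proof}

\section{Minimal stratification: complex arrangements}
\label{sec:complex}

This section proves Theorem \ref{thm:B} (1). Let $c\geq2$. A
\emph{$c$-arrangement} in $\R^m$ is a finite set $\A=\{H_1,\dots,H_n\}$ of
affine subspaces of codimension $c$, such that the codimension of every
non-empty intersection is a multiple of $c$. These intersections,
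including $\R^m$ itself, are the \emph{flats}. We write
$H_i=\alpha_i^{-1}(0)$ with $\alpha_i:\R^m\to\R^c$ affine, and
$\M(\A)=\R^m\setminus\bigcup H_i$. A complex hyperplane arrangement is a
$2$-arrangement in $\R^{2\ell}$.

\subsection{A perfect Morse function}

\begin{prop}
\label{prop:morse}
There are $p\in\R^m$ and $\mu_1,\dots,\mu_n>0$ such that the proper Nash
function
$$
f(z)=|z-p|^2+\sum_{i=1}^n\frac{\mu_i}{|\alpha_i(z)|^2}
$$
on $\M(\A)$ is a Morse function with exactly $b_q(\M(\A))$ critical points
of index $q$, for every $q$.
\end{prop}

The proof adds the subspaces one at a time. Its local picture is familiar
from handle decompositions of complements of submanifolds
\cite[\S6.2]{GS}.

\begin{proof}
Let $f_k$ be the function obtained by keeping only the terms with
$i\leq k$ in the sum. For a flat $X$ put
$X_k=X\setminus(H_1\cup\dots\cup H_k)$. We prove by induction on $k$ that
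there are $p,\mu_1,\dots,\mu_k$ such that, for every flat $X$, the
function $f_k|_{X_k}$ is Morse and its Morse polynomial is the Poincar\'e
polynomial $P(X_k)$. The case $k=0$ is clear.

Let $k\geq1$ and $X_k\neq\emptyset$. Then $Y=X\cap H_k$ is empty or a flat
of codimension $c$ in $X$, and $X_k=X_{k-1}\setminus Y_{k-1}$.

\smallskip\noindent
\emph{Step 1. We have $P(X_k)=P(X_{k-1})+t^{c-1}P(Y_{k-1})$.}
We recall the usual argument (cf.\ \cite[Chapter 5]{OT}). Let $e_i$ be the
pull-back by $\alpha_i$ of a generator of $H^{c-1}(\R^c\setminus0)$. The
residue map $H^j(X_k)\to H^{j-c+1}(Y_{k-1})$ of the Gysin sequence sends
$e_k\cup\eta$ to $\pm\eta|_{Y_{k-1}}$, for $\eta\in H^*(X_{k-1})$. By
induction on $k$, the rings $H^*(X_{k-1})$ and $H^*(Y_{k-1})$ are generated
by $e_1,\dots,e_{k-1}$. So the residue map is onto, the Gysin sequence
breaks into short exact sequences, and $H^*(X_k)$ is generated by
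$e_1,\dots,e_k$.

\smallskip\noindent
\emph{Step 2. Fix $\mu_1,\dots,\mu_{k-1}$. As $p$ varies in a compact set
and $\mu_k$ in $[0,1]$, the critical points of $f_k$ on $X$ stay in a
compact subset of $X_{k-1}$.}
(For $\mu_k=0$ we mean the critical points of $f_{k-1}|_{X_{k-1}}$.)
Let $z_\nu$ be a sequence of critical points.

Suppose $z_\nu\to z\in H_j$ with $j<k$. Differentiate $f_k$ at $z_\nu$
along $z_\nu-z$. Each term with $z\in H_i$ contributes
$-2\mu_i|\alpha_i(z_\nu)|^{-2}\leq0$, and this tends to $-\infty$ for
$i=j$. The other contributions tend to $0$. This is a contradiction.

Suppose $|z_\nu|\to\infty$. After passing to a subsequence, there is
$J\subset\{1,\dots,k\}$ such that $\alpha_i(z_\nu)\to0$ for $i\in J$, while
$|\alpha_i(z_\nu)|$ is bounded away from $0$ for the other $i\leq k$.
Affine maps have closed images, so $T=X\cap\bigcap_{i\in J}H_i$ is
non-empty, and there are $w_\nu\in T$ with $z_\nu-w_\nu\to0$. Fix $w\in T$
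and differentiate along $w_\nu-w$. The terms with $i\in J$ contribute $0$,
the other terms of the sum contribute $O(|z_\nu|)$, and $|z-p|^2$
contributes $(2+o(1))|z_\nu|^2$. This is again a contradiction.

\smallskip\noindent
\emph{Step 3. The induction step.}
By Step 2, the induction hypothesis for $k-1$ survives a small change of
$p$. Put $g=f_{k-1}|_{X_{k-1}}$. A point $z$ is critical for $g$ exactly
when the orthogonal projection of $p$ to $X$ equals
$z+\frac12\operatorname{grad}_X\sum_{i<k}\mu_i|\alpha_i|^{-2}$. The image
of $Y_{k-1}$ under this semi-algebraic map of $z$ has dimension less than
$\dim X$. So after moving $p$ slightly we may assume, for all $X$ with
$X_k\neq\emptyset$, that no critical point of $g$ lies on $H_k$.

Now let $\mu_k\to0$. By Step 2, the critical points of $f_k|_{X_k}$
accumulate only at points $z\in X_{k-1}$. If $z\notin H_k$, then $z$ is a
critical point of $g$. Near each critical point of $g$ there is exactly one
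critical point of $f_k$, and it is non-degenerate of the same index.

If $z\in H_k$, use affine coordinates $(y,w)$ on $X$ with $w=\alpha_k$.
The critical points of $f_k=g+\mu_k|w|^{-2}$ are given by
$$
g_y=0,\qquad g_w=2\mu_k\,w/|w|^4 .
$$
So $z$ is a critical point of $g|_{Y_{k-1}}$. Conversely, let $z$ be any
such critical point. Then $g_{yy}(z)$ is non-degenerate, and $g_w(z)\neq0$
by the choice of $p$. Near $z$ the equations are equivalent to
$$
g_y=0,\qquad w=\eta\,g_w/|g_w|^{4/3},\qquad\mbox{where }\eta=(2\mu_k)^{1/3}.
$$
By the implicit function theorem at $\eta=0$, they have exactly one
solution near $z$ for small $\eta>0$. At this solution the Hessian of
$\mu_k|w|^{-2}$ in $w$ has the eigenvalues
$(3,-1,\dots,-1)\cdot|g_w|/|w|$. The factor $|g_w|/|w|$ tends to infinity,
while the Hessian of $g$ stays bounded. Hence the critical point is
non-degenerate, and its index exceeds that of $g|_{Y_{k-1}}$ at $z$ by
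$c-1$.

Thus, for small $\mu_k$, the Morse polynomials satisfy the recursion of
Step 1 for each of the finitely many flats. This completes the induction.
\end{proof}

\subsection{From handles to semi-algebraic strata}

We use two theorems of real algebraic geometry.
\begin{itemize}
\item (Coste--Shiota \cite{CS}) A proper Nash submersion onto an open
interval is Nash trivial.
\item (Shiota \cite{Sh}) Let $j:\R^k\to\R^m$ be a semi-algebraic $C^r$ map,
$r<\infty$, and $\eta$ a positive continuous semi-algebraic function on
$\R^k$. Then there is a Nash map $j'$ such that all derivatives of $j'-j$
of order at most $r$ are bounded by $\eta$.
\end{itemize}

Let $M\subset\R^m$ be a connected open semi-algebraic set, and
$f:M\to\R$ a proper Nash function which is bounded below. Let $R$ be larger
than all critical values, and put $W=\{f\leq R\}$. By a \emph{handle
decomposition} we mean a filtration $W^0\subset\dots\subset W^{m-1}=W$ in
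which $W^0$ is a disjoint union of balls, and $W^q$ is obtained from
$W^{q-1}$ by adding a collar and then attaching $q$-handles along disjoint
embeddings \cite[\S3]{Mi}. The \emph{cores} of the handles are extended
through the collar, so that their boundaries lie on $\partial W^{q-1}$.

\begin{prop}
\label{prop:handle}
Given a handle decomposition of $W$, there is a partition of $M$ satisfying
$\mathrm{(i)}$ and $\mathrm{(ii)}$ with one piece of codimension $q$ for
each $q$-handle.

Moreover, there is a $C^1$ embedding $W\to M$, homotopic to the inclusion,
with the following properties. The image of $W^{q-1}$ misses all pieces of
codimension $\geq q$. The image of the core of a $q$-handle meets these
pieces in just one point, where it is transverse to the piece corresponding
to that handle.
\end{prop}

\begin{proof}
We first work with semi-algebraic $C^r$ manifolds and maps. A compact
manifold of this kind embeds in a Euclidean space, by a partition of unity.
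Maps between such compact manifolds are approximated in the $C^1$ topology
by semi-algebraic ones: take a polynomial approximation and retract to the
target. If we add a small generic constant vector before retracting, the
approximation is transverse to any finitely many given submanifolds. Each
use of a normal retraction lowers $r$ by one. The number of uses is bounded
in advance, so we start with $r$ large.

A \emph{cylindrical end} of a manifold $U$ is an open subset
$N\times\R\subset U$, with $N$ compact, such that for all $t$ the set
$N\times[t,\infty)$ is closed and $U\setminus(N\times(t,\infty))$ is compact.
Put $W(U)=U\setminus(N\times(-1,\infty))$. A partition $\Sigma$ of $U$ is
\emph{cylindrical} if on $N\times\R$ it is the product of $\R$ with a
partition $\Sigma_N$ of $N$.

\smallskip\noindent
\emph{Step 1. A semi-algebraic model.}
We construct inductively a semi-algebraic manifold $U_q$ with a cylindrical
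end, a diffeomorphism $g_q:W^q\to W(U_q)$, and a cylindrical Whitney
partition of $U_q$. The partition will have one piece for each handle of
index $p\leq q$, semi-algebraically diffeomorphic to $\R^{m-p}$. For $U_0$ we
take copies of $\R^m$, each of which is a piece.

Let $U=U_{q-1}$, with end $N\times\R$ and partition $\Sigma$. We describe the
construction for one $q$-handle; it is done for all of them at once. Let $B$
be the open unit ball in $\R^{m-q}$. Transport the attaching map to
$N=\partial W(U)$ by $g_{q-1}$. Approximate it by a semi-algebraic embedding
$\phi:S^{q-1}\times\overline B\to N$ whose restriction to $S^{q-1}\times0$ is
transverse to the pieces of $\Sigma_N$. Close embeddings are ambient isotopic.
So after changing $g_{q-1}$ in a thin collar, we may assume that the attaching
map is $\phi$. Put
$$
\Gamma=\phi(S^{q-1}\times0)\times[0,\infty)\subset U,\qquad
L=\{(a,b)\in\R^q\times\R^{m-q}\mid|a||b|<1\},
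$$
and $Z=\{a=0\}\subset L$. The map
\begin{equation}
\label{eq:glue}
(a,b)\longmapsto\bigl(\phi(a/|a|,\,|a|b),\ |b|^2-|a|^2\bigr)
\end{equation}
is a semi-algebraic diffeomorphism from $L\setminus Z$ onto
$(\phi(S^{q-1}\times B)\times\R)\setminus\Gamma$. Let $U_q$ be obtained by
gluing $L$ to $U\setminus\Gamma$ along this map. It is Hausdorff, because the
image of $(a,b)$ approaches $\Gamma$ when $(a,b)$ approaches $Z$. We partition
$U_q=(U\setminus\Gamma)\sqcup Z$ into the closed set $Z\cong\R^{m-q}$ and the
sets $S\setminus\Gamma$, $S\in\Sigma$.

\emph{The end.} The coordinate $t$ of $N\times\R$ extends to $L$ as
$|b|^2-|a|^2$. Let $N'$ be obtained from $N\setminus\phi(S^{q-1}\times0)$ and
$\{a'\in\R^q\mid|a'|<1\}\times S^{m-q-1}$ by identifying
$\phi(\theta,s\theta')$ with $(s\theta,\theta')$ for $0<s<1$. Then
$\{t>0\}=N'\times(0,\infty)$, where $(a,b)\in L$ has $N'$-coordinate
$(|b|a,b/|b|)$. The piece containing a point depends only on this coordinate.
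After reparametrizing $(0,\infty)$ by $\R$, we get a cylindrical end on which
the partition is cylindrical. For $t_0>0$, the region $\{-1\leq t\leq t_0\}$ is
Milnor's model of the cobordism determined by $\phi$, with core
$\{b=0,\ |a|\leq1\}$ \cite[Theorems 3.12 and 3.13]{Mi}. Thus $g_{q-1}$ extends
to a diffeomorphism $g_q$ taking cores to cores.

\emph{Whitney's conditions.} On $L\setminus Z$ the partition is the inverse
image of $\Sigma_N$ under the first component of \eqref{eq:glue}. For
$a=\varepsilon\theta$ this component is $\phi(\theta,\varepsilon b)$, and its
value at $\varepsilon=0$ is $\phi(\theta,0)$. So Lemma \ref{lem:whitney}
applies.

\emph{The old pieces remain cells.} Choose a semi-algebraic $C^r$ function
$d\geq0$ on $N$ with zero set $\phi(S^{q-1}\times0)$. The map
$$
(y,t)\longmapsto
\Bigl(y,\ t+\frac{\max(t+1,0)^{r+1}}{\sqrt{t^2+d(y)}-t}\Bigr)
$$
is defined on $(N\times\R)\setminus\Gamma$ and is the identity for $t\leq-1$.
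Its second component has $t$-derivative at least $1$. It tends to $+\infty$ as
$t\to\infty$ if $d(y)>0$, and as $t\to0^-$ if $d(y)=0$. So the map extends by the
identity to a semi-algebraic diffeomorphism $U\setminus\Gamma\to U$. It carries
$S\setminus\Gamma$ onto $S$, because $\Sigma$ is cylindrical.

This completes the induction. Later stages do not alter the partition of
$W(U_q)$. Hence the assertions about $W^{q-1}$ and the cores hold for
$g_{m-1}:W\to U_{m-1}$. Also, the frontier of each piece lies in the union of
the pieces of larger codimension.

\smallskip\noindent
\emph{Step 2. Transfer to $M$.}
Write $N\times\R$ for the end of $U=U_{m-1}$. By the theorem of Coste and Shiota,
$M$ has a Nash cylindrical end with $W(M)=W$. By uniqueness of collars, an
isotopic copy of $g_{m-1}^{-1}$ extends to a diffeomorphism $\Psi:U\to M$ which
has the form $\Psi_0\times\id$ for $t\geq-1$. Approximate $\Psi_0$ by a
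semi-algebraic diffeomorphism $\Psi_0'$. Approximate $\Psi$ on the compact part
$t\leq1$ by a semi-algebraic map to $\R^m$. Patch this map to
$\Psi_0'\times\id$ with a fixed semi-algebraic cut-off function of $t\in[0,1]$.
The result is $C^1$-close to $\Psi$ for $t\leq1$ and equals $\Psi_0'\times\id$
for $t\geq1$. It is thus a proper local diffeomorphism, properly homotopic to
$\Psi$, and hence a diffeomorphism. We use it to transfer the partition to $M$.

\smallskip\noindent
\emph{Step 3. Making the pieces Nash.}
We treat the pieces one at a time, in order of decreasing codimension. Let $S$
be the next piece, and $j:\R^k\to S$ a semi-algebraic $C^r$ diffeomorphism. The
complement $O$ in $M$ of the pieces already treated is open, and $S$ is closed
in $O$. Take a semi-algebraic tubular neighborhood of $S$ in $O$, with normal
retraction $\pi$. Take a semi-algebraic cut-off function $\chi$, equal to $1$ on
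$S$, whose support is closed in $O$, lies in the tube, and is proper over $S$.
Both are of class $C^{r-1}$. For a Nash map $j':\R^k\to\R^m$, define
$$
G(x)=x+\chi(x)\cdot(j'-j)\bigl(j^{-1}(\pi(x))\bigr)
$$
on the tube, and $G(x)=x$ elsewhere in $\R^m$.

The support of $\chi$ is proper over $S$. So Shiota's theorem lets us choose
$j'$ such that $\|dG-\id\|\leq\frac12$ on $O$, and such that the derivatives of
$G-\id$ of order at most $r-1$ are bounded on $O$ by
$\min\{1,\dist(x,\R^m\setminus O)^2\}$. Then $G$ is a semi-algebraic $C^{r-1}$
diffeomorphism of $\R^m$ which fixes $\R^m\setminus O$ pointwise. The same holds
for $\id+s(G-\id)$, $0\leq s\leq1$. Since $G\circ j=j'$, the set $G(S)$ is a
Nash submanifold, Nash diffeomorphic to $\R^k$. We replace the partition by its
image under $G$. This keeps Whitney's conditions and does not move the pieces
already treated.

After finitely many steps (i) holds, and therefore so does (ii). The required
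embedding is the composite of $g_{m-1}$ with the diffeomorphisms of Steps 2
and 3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B} $(1)$]
Take $f$ from Proposition \ref{prop:morse}. Rearranging its critical points by
index \cite[Theorem 4.8]{Mi} gives a handle decomposition of $W$ with
$b_q(\M(\A))$ handles of index $q$. Now apply Proposition \ref{prop:handle}.
\end{proof}

\section{Basis of BM-homology}
\label{sec:bm}

We now show that the closures of the strata are cycles and form a basis. All
closures are taken in $M$, and all coefficients are in $\Z$.

\begin{theorem}
\label{thm:basis}
A partition of $M\subset\R^m$ satisfying $\mathrm{(i)}$ and $\mathrm{(ii)}$ has
at least $b_q(M)$ pieces of codimension $q$. If it is a minimal stratification,
then the orientation class of each oriented stratum $S$ extends uniquely to a
Borel-Moore class $[\cl(S)]$ on its closure. The classes $[\cl(S)]$ with $S$ of
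codimension $q$ form a basis of $H^{BM}_{m-q}(M)$.
\end{theorem}

\begin{proof}
Let $X_q$ be the union of the pieces of codimension $\geq q$, and put $d=m-q$.
The frontier of a semi-algebraic set has smaller dimension, so $X_q$ is closed by
(ii). By (i), the Borel-Moore homology of $X_q\setminus X_{q+1}$ is concentrated
in degree $d$. There it is the free group $\mathcal{C}_d$ on the oriented pieces
of codimension $q$. As for cellular homology, the groups $\mathcal{C}_d$ form a
complex which computes $H^{BM}_*(M)$. Since $H^{BM}_d(M)\cong H^q(M)$, the first
assertion follows.

Under (iii), a comparison of ranks shows that all differentials vanish. Hence
the natural maps
$$
H^{BM}_d(M)\longleftarrow H^{BM}_d(X_q)\longrightarrow\mathcal{C}_d
$$
are isomorphisms. Let $S$ have codimension $q$. Since $\dim X_{q+1}\leq d-1$,
both maps
$$
H^{BM}_{d-1}(\cl(S)\setminus S)\longrightarrow H^{BM}_{d-1}(X_{q+1})
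\longrightarrow\mathcal{C}_{d-1}
$$
are injective. The boundary of $[S]$ lies in the first group and maps to zero in
the last, so it vanishes. Thus $[S]$ extends to $\cl(S)$, and the extension is
unique because $\dim(\cl(S)\setminus S)<d$. The image of $[\cl(S)]$ in
$\mathcal{C}_d$ is the basis element $[S]$.
\end{proof}

For a co-oriented stratum $S$ of codimension $q$, we denote by
$\gamma_S\in H^q(M)$ the class dual to $[\cl(S)]$. Its value on a $q$-cycle which
misses $X_{q+1}$ and is transverse to $S$ is the signed number of intersections
with $S$.

\section{Relations with OS-type generators}
\label{sec:os}

Finally we compare the classes $\gamma_S$ with the logarithmic forms
$$
\omega_i=\frac{1}{2\pi\ii}\frac{d\alpha_i}{\alpha_i},\qquad
\omega_I=\omega_{i_1}\wedge\dots\wedge\omega_{i_q}
\quad\mbox{for }I=(i_1,\dots,i_q),
$$
which span $H^*(\M(\A),\Z)$ \cite{OT}.

\subsection{Real arrangements}

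Consider the minimal stratification of Theorem \ref{thm:real}, and orient each
$\F^q$. For $C\in\ch^q_\F(\A)$, the normal space of $S(C)$ at a point of
$C\cap\F^q$ is $\ii$ times the tangent space of $\F^q$. This co-orients $S(C)$,
and we write $\gamma_C=\gamma_{S(C)}$.

Suppose $H_{i_1},\dots,H_{i_q}$ are independent. Then
$\alpha_{i_1},\dots,\alpha_{i_q}$ are affine coordinates on $\F^q$. By genericity,
exactly one chamber $C_0(I)$ of these $q$ hyperplanes misses $\F^{q-1}$. Choose
the signs of the $q$ forms so that they are positive on $C_0(I)$. Let $\sgn(I)$ be
the sign of $d\alpha_{i_1}\wedge\dots\wedge d\alpha_{i_q}$ on $\F^q$.

\begin{theorem}
\label{thm:os}
In $H^q(\M(\A),\Z)$ we have
$$
\omega_I=\sgn(I)\sum_{C\in\ch^q_\F(\A),\ C\subset C_0(I)}\gamma_C .
$$
\end{theorem}

\begin{proof}
By Proposition \ref{prop:known}, it suffices to compare the restrictions to
$\M^q$. By Theorem \ref{thm:real} (1), the restriction of $\gamma_C$ is dual to
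$C\cap\F^q$. The class $\omega_i$ is the pull-back by $\alpha_i$ of the class dual
to $\R_{>0}\subset\C^*$. So the restriction of $\omega_I$ is dual to
$$
\{z\in\M^q\mid\alpha_i(z)\in\R_{>0}\mbox{ for }i\in I\}=C_0(I)\cap\M^q,
$$
co-oriented by $d\Imag\alpha_{i_1}\wedge\dots\wedge d\Imag\alpha_{i_q}$. This set
is the disjoint union of the sets $C\cap\F^q$ with $C\in\ch^q_\F(\A)$ and
$C\subset C_0(I)$. The two co-orientations differ by $\sgn(I)$.
\end{proof}

\begin{remark}
Up to conventions, this is the formula which defines the chamber basis of the
Orlik-Solomon algebra in \cite{Y2}. The strata thus realize that basis
geometrically. The corresponding formula in \cite[\S5]{IY} is for a different
basis, and involves an additional parallelism condition on $C$.
\end{remark}

\subsection{Complex arrangements}

\begin{proof}[Proof of Theorem \ref{thm:B} $(2)$]
Consider the handle decomposition used in the proof of (1). It has $b_q$ handles
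of index $q$, so the differentials of its chain complex vanish, and
$$
H_q(\M(\A),\Z)\cong H_q(W^q,W^{q-1};\Z).
$$
The cores of the $q$-handles therefore give a basis of $H_q(\M(\A),\Z)$. Each
element is represented by a core plus a chain in $W^{q-1}$. By the second part of
Proposition \ref{prop:handle}, the classes $\gamma_S$ form the dual basis, for
suitable co-orientations. So it suffices to realize any given homology bases by
cores.

There is a single $0$-handle, and all indices are at most $\ell\leq2\ell-2$. Hence
every $\partial W^q$ is connected. For $2\leq q\leq\ell$, the basis theorem
\cite[Theorem 7.6]{Mi} applies to the connected cobordism between
$\partial W^{q-1}$ and $\partial W^q$. It says that any basis of
$H_q(W^q,W^{q-1};\Z)$ is given by the cores of some handle decomposition of this
cobordism. For $q=1$, we slide a foot of the $i$-th handle once over the $j$-th
handle, which is possible because $2\ell\geq3$. This replaces the class $e_i$ of
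the core by $e_i\pm e_j$, and does not affect the handles of higher index. These
operations and changes of sign generate $GL(b_1,\Z)$.
\end{proof}

\begin{remark}
In particular, for $\ell\geq2$ the strata can be indexed by the no-broken-circuit
sets $I$, in such a way that $\gamma_{S_I}=\omega_I$. The hypothesis $\ell\geq2$ in
Theorem \ref{thm:B} (2) is necessary. For $\ell=1$ the strata of codimension one
are arcs, so their classes take only the values $0$ and $\pm1$ on the meridians.
\end{remark}

\end{document}
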